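\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\begin{document}
\title{\bf Wormhole Solutions without Exotic Matter in Modified
Gauss-Bonnet Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we prove that traversable wormholes in
four-dimensional $f(\G)$ gravity, with $\G$ the Gauss-Bonnet
invariant, do not need exotic matter. We construct static spherical
wormholes that are smooth, have no thin shell and join two
asymptotically flat regions. Their anisotropic matter satisfies the
null, weak, dominant and strong energy conditions strictly at every
point. The mass can take any positive value, the throat can have any
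sufficiently small radius, and the solution can carry charge. For
analytic $f$, wormholes obeying these conditions exist if and only if
$f(0)=0$ and $f$ is not linear. For $f=\gamma|\G|^{m}$ with
$\gamma\neq0$, they exist if and only if $m>1$. We also show that the
Karmarkar condition must be given up: under a mild fall-off
assumption, it forces a violation of the null energy condition.
\end{abstract}

\section{Introduction}

One of the oldest questions about the geometry of our universe is
whether distant regions can be joined by a bridge, called a wormhole
(WH). Such geometries go back to Flamm \cite{flamm} and to Einstein
and Rosen \cite{er}. Morris and Thorne \cite{mt} described traversable
WHs by a redshift function and a shape function. They showed that in
general relativity (GR) the matter at the throat must be exotic, i.e.,
it must violate the null energy condition.

Modified gravity may avoid this conclusion, since curvature terms can
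hold the throat open in place of matter \cite{lo,hlms}. WHs respecting
energy conditions are known in Einstein-Gauss-Bonnet gravity in five
or more dimensions \cite{mn,mkl}. In four dimensions, Rosa et al
\cite{rll} satisfied the null condition everywhere in generalized
hybrid metric-Palatini gravity, using a thin shell and an anti-de
Sitter exterior. Banerjee et al \cite{ban} found non-exotic WHs in a
teleparallel theory coupled to the trace of the matter tensor. Kanti
et al \cite{kkk} and Antoniou et al \cite{ant} obtained numerical WHs
supported by a scalar field coupled to the Gauss-Bonnet invariant
\begin{equation}\nonumber
\G=\mathfrak{R}^{2}-4\mathfrak{R}_{\alpha\beta}\mathfrak{R}^{\alpha\beta}
+\mathfrak{R}_{\alpha\beta\lambda\delta}
\mathfrak{R}^{\alpha\beta\lambda\delta}.
\end{equation}
These solutions need a shell at the throat. Recently, Tangphati et al
\cite{tang} found that the total surface energy density of the shell
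is negative on all the backgrounds they computed.

The $f(\G)$ theory of Nojiri and Odintsov \cite{no} adds a function of
$\G$ to the Einstein-Hilbert action and keeps matter minimally
coupled. Sharif et al \cite{snh} and Naz et al \cite{naz} applied
symmetry methods to WHs in particular models and examined the energy
conditions graphically. In the wider $f(\G,\mathcal{T})$ and
$f(\mathfrak{R},\G)$ theories, the conditions were found to hold in
limited regions \cite{si,sz}. Gul and Sharif \cite{gs} studied charged
WHs in three $f(\G)$ models. As in \cite{sf,sfa}, they obtained a
shape function from the Karmarkar condition \cite{kar}, and they
concluded from plots that traversable WHs exist in the presence of
exotic matter. To our knowledge, no $f(\G)$ model has been shown to
admit a smooth asymptotically flat WH whose matter obeys all the
energy conditions everywhere.

This manuscript constructs such WHs for a large class of functions
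$f$, and determines exactly which analytic and power-law models admit
them. The function $f$ is given in advance and is not reconstructed
from the metric. Following \cite{mt,gs}, we specify the geometry and
obtain the anisotropic matter from the field equations. The throat is
supported by the gradient of $df/d\G$, which acts like the scalar
coupling in \cite{kkk}. We join two copies of a dilute star through a
small neck at their centers. The idea of inserting a small neck while
keeping a strict curvature inequality comes from Gromov and Lawson
\cite{gl}; see \cite{imp} for gluing of initial data in GR.

The paper is organized as follows. Section \textbf{2} discusses the
Karmarkar condition and introduces our shape function. Section
\textbf{3} derives the field equations. In section \textbf{4}, we
prove the main theorem and apply it to the three models of \cite{gs}.
Section \textbf{5} collects the results and their limitations.

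\section{Karmarkar Condition and WH Geometry}

To cover both sides of the throat, we write the static spherical
metric in terms of the proper radial distance $l\in\mathbb{R}$ as
\begin{equation}\label{metric}
ds^{2}=-N(l)^{2}dt^{2}+dl^{2}+r(l)^{2}d\Omega^{2}.
\end{equation}
Throughout the paper, a prime means $d/dl$, and
\begin{equation}\nonumber
h=1-r'^{2},\qquad D=r\frac{d}{dr}.
\end{equation}
Where $r'\neq0$, the metric takes the Morris-Thorne form
\begin{equation}\label{mtform}
ds^{2}=-N^{2}dt^{2}+\frac{dr^{2}}{1-\nu(r)/r}+r^{2}d\Omega^{2},
\qquad \nu=rh,
\end{equation}
with shape function $\nu$. We call (\ref{metric}) a \emph{regular WH}
if it has the following properties.
\begin{enumerate}
\item $N$ and $r$ are smooth and positive on $\mathbb{R}$.
\item $r'$ vanishes only at the throat $l=0$, where $r=r_{0}$ and
$r''>0$.
\item As $l\to\pm\infty$, we have $r\to\infty$ and $N\to N_{\pm}>0$.
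The functions $h$ and $N-N_{\pm}$, together with their first four
$D$-derivatives, are $O(1/r)$.
\end{enumerate}
Such a spacetime has no horizon. It is geodesically complete, because
its spatial slices are complete and the conserved energy bounds the
velocity along each geodesic.

The sectional curvatures of the $tl$, $t\theta$, $l\theta$ and
$\theta\phi$ planes are
\begin{equation}\label{K}
K_{1}=-\frac{N''}{N},\quad K_{2}=-\frac{N'r'}{Nr},\quad
K_{3}=-\frac{r''}{r},\quad K_{4}=\frac{h}{r^{2}}.
\end{equation}
The Karmarkar condition for embedding class-I is
$K_{1}K_{4}=K_{2}K_{3}$ with $K_{4}\neq0$. Since $h=1$ at the throat,
it requires $h>0$ and $2N''h=N'h'$. Hence
\begin{equation}\label{kar}
N'=k\sqrt{h}
\end{equation}
for a constant $k$. Thus $N$ is either constant or has a non-zero
derivative at the throat. The choice $N=e^{-c/r}$, $c\neq0$, made in
\cite{gs} has neither property. The constant added there to the shape
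function to produce a throat therefore takes the metric out of
class-I. Proposition \ref{p:kar} below shows that exact class-I WHs
need exotic matter, so we build the shape function in another way.

Fix a smooth function $n:[0,\infty)\to(0,3]$ that equals $3/2$ only at
$x=2$ and satisfies
\begin{equation}\label{n}
n(x)=\begin{cases}
3,&0\le x\le1,\\
\frac32-\operatorname{sgn}(x-2)\,e^{-1/|x-2|},&x\text{ near }2,\\
1/x,&x\ge3.
\end{cases}
\end{equation}
Let $\mu(x)=\exp\int_{1}^{x}n(y)\,dy/y$. Then $\mu=x^{3}$ for $x\le1$
and $\mu=\mu_{\infty}e^{-1/x}$ for $x\ge3$, with a constant
$\mu_{\infty}>0$. For a mass $M>0$ and a radius $R$, the star is
described by
\begin{equation}\label{hs}
h_{s}=\epsilon\,\frac{\mu(x)}{x},\qquad x=\frac rR,\qquad
\epsilon=\frac{2M}{\mu_{\infty}R},\qquad H=\frac{\epsilon}{R^{2}}.
\end{equation}
We have $Dh_{s}=(n-1)h_{s}$ everywhere and $h_{s}=Hr^{2}$ for
$r\le R$. We take $R$ so large that $h_{s}\le1/8$. The neck is
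described by
\begin{equation}\label{hc}
h_{c}=(1-Hr_{0}^{2})\,\sigma,\qquad \sigma=(r_{0}/r)^{2/3}.
\end{equation}
Let $R_{1}\in(0,R]$, and let $\chi(r)\in[0,1]$ be a smooth function
equal to $1$ for $r\le R_{1}/2$ and to $0$ for $r\ge3R_{1}/4$. For
$r_{0}<R_{1}/2$, our shape function is
\begin{equation}\label{shape}
\nu(r)=r\,(h_{s}+\chi h_{c}),\qquad r\ge r_{0}.
\end{equation}

For small $r_{0}$, it satisfies the Morris-Thorne conditions
\begin{equation}\label{MT}
\nu(r_{0})=r_{0},\quad 0<\nu<r\ \ (r>r_{0}),\quad
\frac{d\nu}{dr}<1\ \ (r\ge r_{0}),\quad \lim_{r\to\infty}\nu=2M.
\end{equation}
Indeed, $Hr_{0}^{2}=h_{s}\sigma^{3}$ for $r\le R$, which gives
\begin{equation}\label{factor}
h_{s}+h_{c}=\sigma+h_{s}(1-\sigma^{4}),\quad
1-h_{s}-h_{c}=(1-\sigma)\big[1-h_{s}(1+\sigma+\sigma^{2}+\sigma^{3})\big].
\end{equation}
These identities and $d\nu/dr=3h_{s}+h_{c}/3$ settle the region
$r\le R_{1}/2$. For $r\ge R_{1}$, we have $d\nu/dr=nh_{s}\le3/8$. On
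$[R_{1}/2,R_{1}]$, $\nu\to rh_{s}$ smoothly as $r_{0}\to0$. Finally,
$\nu=2Me^{-R/r}$ for $r\ge3R$. The function $r(l)$ is the solution of
\begin{equation}\label{rl}
r''=-\frac12\frac{dh}{dr},\qquad r(0)=r_{0},\qquad r'(0)=0.
\end{equation}
It is therefore smooth and even, with
$r''(0)=(1-4Hr_{0}^{2})/(3r_{0})>0$.

\subsection{Embedding Diagram}

Since $h>0$, the slice $t=$ constant, $\theta=\pi/2$ is a smooth
surface of revolution in Euclidean space, with radius $r(l)$ and
height $z(l)=\int_{0}^{l}\sqrt h\,dl$. The two universes correspond to
$z>0$ and $z<0$. As $r_{0}\to0$ at fixed $r/r_{0}$, we have
$h\to\sigma$, and the profile near the throat tends to
\begin{equation}\nonumber
\frac{r}{r_{0}}=\cosh^{3}w,\qquad
\frac{z}{r_{0}}=\frac32\,(w+\sinh w\cosh w),\qquad w\in\mathbb{R}.
\end{equation}

\section{Basic Formalism of $f(\G)$ Gravity}

With the gravitational coupling set to one, the action is
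\begin{equation}\label{action}
\mathcal{I}=\frac12\int\big(\mathfrak{R}+f(\G)\big)\sqrt{-g}\,d^{4}x
+\mathcal{I}_{m}.
\end{equation}
The total matter tensor is
$\mathcal{T}^{\alpha}{}_{\beta}=\mathrm{diag}(-\rho,p_{r},p_{t},p_{t})$.
If it includes a radial electric field with charge function $q$, the
fluid alone has density and pressures
\begin{equation}\label{fluid}
\rho-\frac{q^{2}}{8\pi r^{4}},\qquad p_{r}+\frac{q^{2}}{8\pi r^{4}},
\qquad p_{t}-\frac{q^{2}}{8\pi r^{4}}.
\end{equation}
Maxwell's equations give the charge density in terms of $q'$, and a
constant $q$ is a source-free flux through the throat. We write
$f_{\G}=df/d\G$ and
\begin{equation}\nonumber
F=f_{\G}(\G),\qquad V=\G f_{\G}(\G)-f(\G).
\end{equation}
From (\ref{K}), $\mathfrak{R}=2(K_{1}+K_{4})+4(K_{2}+K_{3})$ and
\begin{equation}\label{G}
\G=8(K_{1}K_{4}+2K_{2}K_{3})=-\frac{8\,(N'h)'}{Nr^{2}}.
\end{equation}

To vary the action, put $dl=B\,dy$ and denote $d/dy$ by a dot. The
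variation of $f\sqrt{-g}$ equals that of $(F\G-V)\sqrt{-g}$ with $F$
and $V$ held fixed. After integration by parts,
$NBr^{2}(\mathfrak{R}+F\G-V)$ becomes
\begin{equation}\nonumber
L=2NB+\frac{2N\dot r^{2}+4r\dot r\dot N}{B}
+\frac{8\dot F\dot N}{B}\Big(1-\frac{\dot r^{2}}{B^{2}}\Big)-NBr^{2}V.
\end{equation}
At $B=1$, its variational derivatives with respect to $N$, $B$ and $r$
must equal $2r^{2}\rho$, $-2Nr^{2}p_{r}$ and $-4Nrp_{t}$. This gives
\begin{align}
r^{2}\rho&=h-2rr''-4(F'h)'-\tfrac12r^{2}V,\label{e1}\\
r^{2}p_{r}&=-h+\frac{N'}{N}\big[2rr'+4F'(1-3r'^{2})\big]
+\tfrac12r^{2}V,\label{e2}\\
Nrp_{t}&=Nr''+N'r'+rN''-4(F'N'r')'+\tfrac12NrV.\label{e3}
\end{align}
These agree with the uncharged equations of \cite{gs} after the
replacement $f\to-f$, under which all our statements are invariant.
Adding a multiple of $\G$ to $f$ does not change them. We say that the
theory \emph{admits} a regular WH if $f$ is $C^{1}$ on an open
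interval containing the values of $\G$, and $F$ and $V$ are smooth in
$l$. Equations (\ref{e1})-(\ref{e3}) then give a smooth matter tensor,
which is conserved by the Bianchi identity.

For the estimates, we use $r$ as coordinate on $l>0$ and define
\begin{equation}\nonumber
A=D\ln N,\qquad Z=-\frac{4DF}{r^{2}}.
\end{equation}
Then $N'/N=r'A/r$, $4F'=-rr'Z$ and $rr''=-Dh/2$. Equations
(\ref{G})-(\ref{e3}) become
\begin{align}
(1-h)DA&=-\frac{r^{4}\G}{8h}+(1-h)A\Big(1-A-\frac{Dh}{h}\Big)
+\tfrac12A\,Dh,\label{DA}\\
r^{2}\rho&=h+Dh+(1-h)(1+D)(Zh)-\tfrac12Zh\,Dh-\tfrac12r^{2}V,\label{rho}\\
r^{2}p_{r}&=-h+(1-h)A\big[2+(2-3h)Z\big]+\tfrac12r^{2}V,\label{pr}\\
r^{2}p_{t}&=-\tfrac12(1+A)Dh+(1-h)(DA+A^{2})
+(1-h)^{2}\big[D(ZA)+ZA^{2}\big]\nonumber\\
&\quad-\tfrac32(1-h)ZA\,Dh+\tfrac12r^{2}V.\label{pt}
\end{align}

\section{Energy Conditions}

For anisotropic matter, the four pointwise conditions read as follows.
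\begin{itemize}
\item Null: $\rho+p_{r}\ge0$ and $\rho+p_{t}\ge0$.
\item Dominant: $\rho\ge|p_{r}|$ and $\rho\ge|p_{t}|$.
\item Weak: the null condition and $\rho\ge0$.
\item Strong: the null condition and $\rho+p_{r}+2p_{t}\ge0$.
\end{itemize}
All of them hold strictly wherever the quantity
\begin{equation}\nonumber
\E=\min\{\rho-|p_{r}|,\ \rho-|p_{t}|,\ \rho+p_{r}+2p_{t}\}
\end{equation}
is positive. We begin with two obstructions. The electric field obeys
all four conditions, so a violation by the total matter implies a
violation by the fluid.

\begin{proposition}\label{p:nec}
If the theory admits a regular WH, then $f$ is $C^{1}$ near $\G=0$. If
the matter also obeys the weak and strong conditions, then $f(0)=0$
and $f$ is not linear.
\end{proposition}

\begin{proof}
Equation (\ref{G}) and the fall-off give
$\int_{-\infty}^{\infty}Nr^{2}\G\,dl=0$. Hence $\G$ vanishes
identically or takes every value near zero, which proves the first
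claim.

At infinity, $F\to f_{\G}(0)$ and $V\to-f(0)$. Average $\rho$, $p_{r}$
and $p_{t}$ against a smooth non-negative bump function of unit
integral, and translate the bump to $l=\infty$. Integration by parts
removes all derivatives from $F-f_{\G}(0)$, so the terms containing
$F$ tend to zero. The averages of $\rho$ and $\rho+p_{r}+2p_{t}$
therefore tend to $f(0)/2$ and $-f(0)$. Both are non-negative, so
$f(0)=0$. If $f$ were linear, $F$ would be constant and
$\rho+p_{r}=-2r''/r<0$ at the throat.
\end{proof}

\begin{proposition}\label{p:kar}
Suppose that the theory admits a regular WH that satisfies the
Karmarkar condition and has $F''\to0$ as $|l|\to\infty$. Then
$\rho+p_{r}<0$ somewhere. The assumption on $F$ holds whenever $f$ is
$C^{3}$ near zero.
\end{proposition}

\begin{proof}
The last statement follows because $\G$, $\G'$ and $\G''$ tend to
zero. Adding (\ref{e1}) and (\ref{e2}), we find
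\begin{equation}\label{nec}
r^{2}(\rho+p_{r})=-2N(r-4F'r')\Big(\frac{r'}{N}\Big)'
-4h\Big(F''-\frac{F'N'}{N}\Big).
\end{equation}
If $k=0$ in (\ref{kar}), then $\G=0$, $F$ is constant, and (\ref{nec})
is negative at the throat. Otherwise, we orient $l$ so that $k<0$.
Then $N$ decreases strictly to $N_{+}$.

Suppose that $\rho+p_{r}\ge0$ for all large $l$. Since $F''\to0$,
$F'=o(r)$ and $N'=O(r^{-2})$, Eq.(\ref{nec}) gives
$(r'/N)'\le h/r=N'^{2}/(k^{2}r)$ for large $l$. Integrating to
infinity and using $r'\le1$, we obtain
\begin{equation}\nonumber
\frac{N-N_{+}}{NN_{+}}\le\frac1{N_{+}}-\frac{r'}{N}
\le(N-N_{+})\sup_{[l,\infty)}\frac{|N'|}{k^{2}r}.
\end{equation}
The supremum tends to zero, which is a contradiction.
\end{proof}

We now state our assumptions on the theory. After subtracting a
multiple of $\G$ from $f$, we require the following.
\begin{itemize}
\item[(H1)] $f(0)=0$, and there are $\beta>1$, $\G_{*}>0$ and
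constants $C_{j}$ such that $f$ is smooth for $0<|\G|<\G_{*}$, with
$|d^{j}f/d\G^{j}|\le C_{j}|\G|^{\beta-j}$ there for all $j\ge0$.
\item[(H2)] $f_{\G\G}$ does not vanish identically on any interval
$(-\eta,0)$, $\eta>0$.
\end{itemize}
Every $f$ that is smooth near zero and has $f(0)=0$ satisfies (H1)
with $\beta=2$. Neither assumption restricts the sign or the size of
the coupling.

\begin{theorem}\label{main}
Let $f$ satisfy {\rm(H1)} and {\rm(H2)}, and let $M>0$. There is
$r_{*}>0$ such that, for every $r_{0}\in(0,r_{*})$, the theory admits
a reflection-symmetric regular WH with throat radius $r_{0}$ and mass
$M$ at both ends. Its shape function satisfies (\ref{MT}), and
\begin{equation}\label{margin}
\E\ge\frac{r_{0}^{2}}{2r^{4}}
\end{equation}
at every point. For any smooth charge function with
$q^{2}<2\pi r_{0}^{2}$, including $q=0$, the fluid (\ref{fluid})
satisfies all four energy conditions strictly everywhere.
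\end{theorem}

The proof occupies the next three subsections. We use the shape
function (\ref{shape}) and construct $N$. The parameters are chosen in
the following order: a small absolute constant $\delta\le1/8$, then
$R$, then $R_{1}$, and finally $r_{0}$.

\subsection{Stellar Region}

Consider the metric (\ref{mtform}) on $r>0$ with $h=h_{s}$ and
\begin{equation}\label{Ns}
N_{s}(r)=1-\int_{r}^{\infty}\frac{h_{s}(y)}{2\sqrt{1-h_{s}(y)}}\,
\frac{dy}{y}.
\end{equation}
A subscript $s$ marks the quantities of this metric.

\begin{lemma}\label{star}
For every $\delta\in(0,1/8]$, we can choose $R$, $R_{1}\in(0,R]$ and
an open interval $I\subset(-\G_{*},0)$ on which $f_{\G\G}\neq0$, so
that $N_{s}\ge1/2$, the functions $F_{s}$ and $V_{s}$ are smooth, and
\begin{equation}\label{starE}
h_{s}\le\delta,\qquad r^{2}\E_{s}\ge\tfrac12nh_{s}\qquad(r>0).
\end{equation}
Moreover, on $0\le r\le R_{1}$,
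\begin{equation}\label{center}
\G_{s}\in I,\quad|\G_{s}+12H^{2}|\le\delta H^{2},\quad
|Z_{s}|+|DZ_{s}|\le\delta,\quad|V_{s}|\le\delta H.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $R$ is large. Constants may depend on $f$, $M$ and the
function $n$, but not on $R$ or $r$. Recall that $\epsilon=O(1/R)$.
Equations (\ref{n}), (\ref{hs}) and (\ref{Ns}) give
$h_{s}=O(\epsilon n)$ and $1-N_{s}=O(\epsilon n)$. Since
$A_{s}=h_{s}/(2N_{s}\sqrt{1-h_{s}})$, it follows that
\begin{equation}\label{As}
A_{s}=\tfrac12h_{s}+O(\epsilon nh_{s}),\qquad
DA_{s}=\tfrac12Dh_{s}+O(\epsilon nh_{s}).
\end{equation}
We have $N_{s}'h_{s}=h_{s}^{2}/(2r)$, so (\ref{G}) yields exactly
\begin{equation}\label{Gs}
\G_{s}=4(3-2n)\,U\,\frac{h_{s}^{2}}{r^{4}},\qquad
U=\frac{\sqrt{1-h_{s}}}{N_{s}}=1+O(\epsilon).
\end{equation}
As $h_{s}/r^{2}=H\mu/x^{3}=O(Hn)$, we have $|\G_{s}|<\G_{*}$ for large
$R$. The only zero of $\G_{s}$ is at $x=2$.

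Near $x=2$, each derivative of $\G_{s}$ is bounded by $|\G_{s}|$ times
a power of $|x-2|^{-1}$. By (H1) and the chain rule, each derivative
of $F_{s}$ and $V_{s}$ is bounded by a multiple of
$e^{-(\beta-1)/|x-2|}$ times such a power. All these derivatives tend
to zero at $x=2$, so $F_{s}$ and $V_{s}$ are smooth there.

For $x\neq2$, put $Y=\ln|\G_{s}|$. Then
\begin{align*}
DY&=D\ln|3-2n|+2(n-3)+D\ln U,\\
DF_{s}&=\G f_{\G\G}\,DY,\\
D^{2}F_{s}&=\G f_{\G\G}\,D^{2}Y
+(\G f_{\G\G}+\G^{2}f_{\G\G\G})(DY)^{2},
\end{align*}
with $\G=\G_{s}$. The factors containing $f$ are
$O(|3-2n|^{\beta-1})$. Both $D\ln U$ and $D^{2}\ln U$ are $O(h_{s})$.
Hence $DY$ and $D^{2}Y$ are $O(x^{2})$ for $x\le1$, are
$O(|x-2|^{-3})$ near $x=2$, and are bounded elsewhere. It follows that
$|DF_{s}|+|D^{2}F_{s}|=O(\min\{x^{2},1\})$. Together with
$V_{s}=O(|\G_{s}|)$, this gives
\begin{equation}\label{Zs}
|Z_{s}|+|DZ_{s}|=O(n/R^{2}),\qquad r^{2}V_{s}=O(Hnh_{s}).
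\end{equation}
Inserting (\ref{As}) and (\ref{Zs}) in (\ref{rho})-(\ref{pt}), we get
\begin{equation}\nonumber
r^{2}\rho=nh_{s}\big(1+O(1/R)\big),\qquad
r^{2}\big(|p_{r}|+|p_{t}|\big)=O(nh_{s}/R).
\end{equation}
Thus (\ref{starE}) holds for all large $R$. On $r\le R$, we have
$\G_{s}=-12H^{2}U$ and $V_{s}=O(H^{2})$, so the three inequalities in
(\ref{center}) also hold for all large $R$.

Finally, $\G_{s}(0)=-12H^{2}/N_{s}(0)$ is negative, is continuous in
$R$, and tends to zero as $R\to\infty$. By (H2), there are arbitrarily
large $R$ with $f_{\G\G}(\G_{s}(0))\neq0$. We fix one, take a small
interval $I$ around $\G_{s}(0)$, and choose $R_{1}$ by continuity.
\end{proof}

\subsection{Throat Region}

On $r_{0}\le r\le R_{1}$, we take $h=h_{s}+h_{c}$, with $r(l)$ given
by (\ref{rl}). The ratio $\tau=h_{c}/h$ lies in $(0,1)$ and satisfies
\begin{equation}\label{tau}
h_{s}=(1-\tau)h,\qquad Dh=\big(2-\tfrac83\tau\big)h,\qquad
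D\tau=-\tfrac83\tau(1-\tau).
\end{equation}
The main step is to prescribe $F$ first and then to recover $N$ from
it. We set
\begin{equation}\label{Fneck}
F(r)=F_{s}(r)-\frac54\int_{r_{0}}^{r}\tau(y)\,y\,dy,
\qquad\text{so that}\qquad Z=Z_{s}+5\tau.
\end{equation}
As $r_{0}\to0$, $\tau$ tends to zero at each fixed $r>0$. By dominated
convergence, $F-F_{s}\to0$ uniformly on $[r_{0},R_{1}]$. The function
$f_{\G}$ is a diffeomorphism from $I$ onto an open interval, which
contains the compact set $F_{s}([0,R_{1}])$. For small $r_{0}$, we can
therefore define the smooth function
\begin{equation}\label{Gneck}
\G(r)=\big(f_{\G}|_{I}\big)^{-1}\big(F(r)\big).
\end{equation}
Both $\G-\G_{s}$ and $V-V_{s}$ tend to zero uniformly. For small
$r_{0}$, Eq.(\ref{center}) then gives
\begin{equation}\label{GV}
|\G+12H^{2}|\le2\delta H^{2},\qquad r^{2}|V|\le2\delta h_{s}.
\end{equation}

Now let $N$ solve the linear problem
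\begin{equation}\label{Nneck}
(hN')'=-\tfrac18r^{2}\G N,\qquad N|_{l=0}=1,\qquad N'|_{l=0}=0.
\end{equation}
The coefficients are smooth and even in $l$, and $h>0$. Hence $N$
exists on the whole neck and is smooth and even. Since $\G<0$, it
increases with $|l|$ and stays positive. By (\ref{G}), the
Gauss-Bonnet invariant of the resulting metric is exactly
(\ref{Gneck}). Therefore (\ref{Fneck}) is exactly $f_{\G}(\G)$ for the
given function $f$.

\begin{lemma}\label{neck}
For all sufficiently small $r_{0}$, we have $0\le A\le Ch_{s}$ and
\begin{align}
r^{2}\rho/h&=3-\tau+O(\delta),\label{n1}\\
r^{2}p_{r}/h&=-1+(1-\tau)^{2}(1+5\tau)+O(\delta),\label{n2}\\
r^{2}p_{t}/h&=-1+\tfrac43\tau
+(1-\tau)^{2}\big(1-\tfrac13\tau+\tfrac{40}3\tau^{2}\big)+O(\delta)
\label{n3}
\end{align}
throughout the neck. The constant $C$ and the constants in the error
terms are absolute.
\end{lemma}

\begin{proof}
By symmetry and continuity, it is enough to consider $l>0$.
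Integration of (\ref{Nneck}) gives
\begin{equation}\label{Aint}
A(r)=\frac{r}{8h\sqrt{1-h}}\int_{r_{0}}^{r}\frac{N(y)}{N(r)}\,
\frac{|\G(y)|\,y^{2}\,dy}{\sqrt{1-h(y)}}.
\end{equation}
By (\ref{factor}), $(1-4\delta)(1-\sigma)\le1-h\le1-\sigma$. We also
use the elementary integral
\begin{gather*}
\int_{r_{0}}^{r}\frac{y^{2}\,dy}{\sqrt{1-\sigma(y)}}
=\frac{r^{3}}{3}\sqrt{1-\sigma}\,J,\\
J=\frac{35+40\sigma+48\sigma^{2}+64\sigma^{3}+128\sigma^{4}}{35},
\end{gather*}
which follows from $(1-\sigma)(3J+DJ)+\sigma J/3=3$. Note that
$1\le J\le1+8\sigma\le1+8h$.

Using $N(y)\le N(r)$ and (\ref{GV}) in (\ref{Aint}), we first obtain
$0\le A\le Ch_{s}^{2}/h\le Ch_{s}$. Integrating this bound with
respect to $\ln r$ shows that $N(y)/N(r)=1+O(\delta)$. A second use of
(\ref{Aint}) now gives $A=(1+O(\delta))Jh_{s}^{2}/(2h)$. Since
$h_{s}^{2}\le\delta h$,
\begin{equation}\label{Aest}
A=\tfrac12(1-\tau)^{2}h+O(\delta h).
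\end{equation}
The products $Ah$, $A\,Dh$, $A^{2}$ and $h_{s}h$ are all
$O(\delta h)$. Equations (\ref{DA}), (\ref{tau}) and (\ref{GV}) thus
give
\begin{align}
(1-h)DA&=\tfrac32(1-\tau)^{2}h+\big(\tfrac83\tau-1\big)A+O(\delta h)
\nonumber\\
&=(1-\tau)^{2}\big(1+\tfrac43\tau\big)h+O(\delta h).\label{DAest}
\end{align}
The same estimate holds for $(1-h)^{2}DA$, because
$(1-\tau)^{2}h^{2}=h_{s}^{2}\le\delta h$. From (\ref{center}),
(\ref{tau}) and (\ref{Fneck}),
\begin{equation}\nonumber
Z=5\tau+O(\delta),\qquad DZ=-\tfrac{40}3\tau(1-\tau)+O(\delta).
\end{equation}

In (\ref{rho}), we write $Zh=5h_{c}+Z_{s}h$. The second part
contributes $O(\delta h)$, and the first contributes
\begin{equation}\nonumber
5h_{c}\big[\tfrac13(1-h)-\tfrac12Dh\big]=\tfrac53h_{c}(1-4h_{s}).
\end{equation}
Adding $h+Dh=3h_{s}+h_{c}/3$, we get
$r^{2}\rho=3h_{s}+2h_{c}+O(\delta h)$, which is (\ref{n1}). Equations
(\ref{pr}) and (\ref{pt}) reduce to
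\begin{align*}
r^{2}p_{r}&=-h+2(1+5\tau)A+O(\delta h),\\
r^{2}p_{t}&=-\tfrac12Dh+(1+5\tau)(1-h)DA
-\tfrac{40}3\tau(1-\tau)A+O(\delta h).
\end{align*}
Substitution of (\ref{tau}), (\ref{Aest}) and (\ref{DAest}) gives
(\ref{n2}) and (\ref{n3}).
\end{proof}

Let $\hat\rho$, $\hat p_{r}$ and $\hat p_{t}$ be the polynomials in
(\ref{n1})-(\ref{n3}). On $0\le\tau\le1$, we have
$\tau(1-\tau)^{2}\le4/27$ and $\tau^{2}(1-\tau)^{2}\le1/16$. Therefore
\begin{equation}\nonumber
\hat\rho\ge2,\qquad-1\le\hat p_{r}\le\tfrac{20}{27},\qquad
-1\le\hat p_{t}\le\tau^{2}-\tfrac23\tau+\tfrac56\le\tfrac76.
\end{equation}
For the strong condition, we find
\begin{equation}\nonumber
\hat\rho+\hat p_{r}+2\hat p_{t}
=\tfrac53\tau+(1-\tau)^{2}\big(3+\tfrac{13}3\tau+\tfrac{80}3\tau^{2}\big)
\ge\tfrac53\tau+3(1-\tau)^{2}>1.
\end{equation}
Hence $r^{2}\E/h\ge5/6-C'\delta$ with an absolute constant $C'$. We
fix $\delta$ so that $C'\delta\le1/3$. Since
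$r^{2}h\ge r^{2}\sigma\ge r_{0}^{2}$, it follows that
\begin{equation}\label{neckE}
\E\ge\frac{h}{2r^{2}}\ge\frac{r_{0}^{2}}{2r^{4}}
\end{equation}
on the whole neck, including the throat.

\subsection{Smooth Matching}

We first show that, as $r_{0}\to0$, the functions $h$, $\G$ and $A$ of
the neck tend to those of the star, with all derivatives, on compact
subsets of $(0,R_{1}]$. For $h$ and $\G$, this follows from
(\ref{hc}), (\ref{Fneck}) and (\ref{Gneck}). The bound
$0\le A\le Ch_{s}$ and Eq.(\ref{DA}) control every derivative of $A$
on such sets. By the Arzel\`a-Ascoli theorem, every sequence
$r_{0}\to0$ has a subsequence along which $A$ converges smoothly to
some $A_{*}$. This limit satisfies $0\le A_{*}\le Ch_{s}$ and solves
the same equation (\ref{DA}) as $A_{s}$. Subtracting the two
equations, we obtain
\begin{equation}\nonumber
DW=-(A_{*}+A_{s})W,\qquad
W=\frac{h_{s}\sqrt{1-h_{s}}}{r}\,(A_{*}-A_{s}).
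\end{equation}
Thus $|W|$ does not increase with $r$, while $W\to0$ as $r\to0$. Hence
$W=0$. Every limit equals $A_{s}$, which proves the convergence.

The final metric is defined on $r\ge r_{0}$ by
\begin{equation}\label{final}
\tilde h=h_{s}+\chi h_{c},\qquad\tilde A=A_{s}+\chi(A-A_{s}),\qquad
\tilde N=\exp\Big(-\int_{r}^{\infty}\tilde A(y)\,\frac{dy}{y}\Big),
\end{equation}
and is extended evenly in $l$. Its shape function is (\ref{shape}). We
examine three regions.
\begin{itemize}
\item For $r\le R_{1}/2$, it is the neck metric up to a constant
rescaling of $t$. It is smooth across the throat and satisfies
(\ref{neckE}).
\item For $R_{1}/2\le r\le R_{1}$, the pair $(\tilde h,\tilde A)$
tends smoothly to $(h_{s},A_{s})$. By (\ref{DA}), the Gauss-Bonnet
invariant tends smoothly to $\G_{s}$. For small $r_{0}$ it stays in a
compact subset of $I$, where $f$ is smooth. By
(\ref{rho})-(\ref{pt}), $\E\to\E_{s}$ uniformly, so
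$r^{2}\E\ge nh_{s}/4$ for small $r_{0}$.
\item For $r\ge R_{1}$, it is the star metric and satisfies
(\ref{starE}). At large $r$, we have $\nu=2Me^{-R/r}$ and
$\tilde N=1-M/r+O(r^{-2})$, with the required decay of derivatives.
Each end is asymptotically flat with mass $M$.
\end{itemize}
On $r\ge R_{1}/2$, the function $r^{2}nh_{s}=\epsilon R^{2}xn\mu$ has
a positive lower bound independent of $r_{0}$. Thus (\ref{margin})
holds there as well for small $r_{0}$. Finally, passing to the fluid
(\ref{fluid}) lowers $\E$ by at most $q^{2}/(4\pi r^{4})$. This is
less than $r_{0}^{2}/(2r^{4})$ when $q^{2}<2\pi r_{0}^{2}$, which
completes the proof of Theorem \ref{main}. \hfill$\square$

\subsection{Viable $f(\G)$ Models}

We call a regular WH \emph{non-exotic} if its matter satisfies all
four energy conditions everywhere. For analytic models, the necessary
conditions of Proposition \ref{p:nec} are also sufficient.

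\begin{corollary}\label{cor}
Let the theory be defined by a real analytic function $f$ on an open
interval containing zero. It admits a non-exotic WH if and only if
$f(0)=0$ and $f$ is not linear.
\end{corollary}

\begin{proof}
Necessity is Proposition \ref{p:nec}. Conversely, $f-f_{\G}(0)\G$
satisfies (H1) with $\beta=2$. The analytic function $f_{\G\G}$ is not
identically zero, so it vanishes on no interval. Hence (H2) holds and
Theorem \ref{main} applies.
\end{proof}

We now turn to the three models of \cite{gs}. Since $\G$ changes sign,
a non-integer power $\G^{m}$ must be read as $|\G|^{m}$ or as
$\operatorname{sgn}(\G)|\G|^{m}$. Our conclusions hold for both
readings.

\subsection{Model 1}

The first model is
\begin{equation}\nonumber
f(\G)=\gamma_{1}\G^{m_{1}}+\xi_{1}\G\ln|\G|,\qquad\gamma_{1}\neq0.
\end{equation}
If $\xi_{1}\neq0$, then $f$ is not $C^{1}$ at zero. By Proposition
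\ref{p:nec}, there is no regular WH with any matter. If $\xi_{1}=0$
and $m_{1}>1$, Theorem \ref{main} applies with $\beta=m_{1}$. If
$\xi_{1}=0$ and $m_{1}\le1$, then $f$ is linear, a non-zero constant,
or not $C^{1}$ at zero. The last alternative also covers
$f=\gamma_{1}|\G|$. Thus non-exotic WHs exist exactly when $\xi_{1}=0$
and $m_{1}>1$.

\subsection{Model 2}

The second model is
\begin{equation}\nonumber
f(\G)=\gamma_{2}\G^{m_{2}}(\xi_{2}\G^{n_{2}}+1),
\end{equation}
where we take $\gamma_{2}\xi_{2}\neq0$ and $m_{2},n_{2}>0$. For
$m_{2}>1$, the theorem applies with $\beta=m_{2}$. For $m_{2}=1$, it
applies with $\beta=1+n_{2}$ once the linear term is removed. For
$m_{2}<1$, the derivative $f_{\G}$ is unbounded near zero and no
regular WH exists. This range contains the value $m_{2}=0.0005$ used
in \cite{gs}. Thus non-exotic WHs exist exactly when $m_{2}\ge1$.

\subsection{Model 3}

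The last model is
\begin{equation}\nonumber
f(\G)=\frac{\gamma_{3}\G^{m_{3}}+\xi_{3}}{\gamma_{4}\G^{m_{3}}+\xi_{4}},
\end{equation}
where we take $m_{3}>0$, $\gamma_{4}\xi_{4}\neq0$ and
$\gamma_{3}\xi_{4}\neq\gamma_{4}\xi_{3}$. Proposition \ref{p:nec}
requires $m_{3}\ge1$ and $\xi_{3}=0$. In that case, Theorem \ref{main}
applies with $\beta=m_{3}$ for $m_{3}>1$, and Corollary \ref{cor}
applies for $m_{3}=1$. Thus non-exotic WHs exist exactly when
$\xi_{3}=0$ and $m_{3}\ge1$.

\section{Concluding Remarks}

We have asked whether $f(\G)$ gravity can support a smooth
asymptotically flat WH with matter that obeys every standard energy
condition. The results are as follows.
\begin{itemize}
\item Every model satisfying (H1) and (H2) admits such WHs, for every
positive mass and every sufficiently small throat radius. The
conditions hold strictly on the whole spacetime, also for charges with
$q^{2}<2\pi r_{0}^{2}$ (Theorem \ref{main}).
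\item Among analytic models with $f(0)=0$, GR is the only one without
such WHs (Corollary \ref{cor}).
\item The Gauss-Bonnet invariant vanishes somewhere on every regular
WH. Models that are not $C^{1}$ at $\G=0$ are therefore excluded
(Proposition \ref{p:nec}). Together with the theorem, this decides the
question for the three models above.
\item The Karmarkar condition forces exotic matter whenever $F''$
vanishes at infinity (Proposition \ref{p:kar}).
\end{itemize}
Gul and Sharif \cite{gs} reported WHs supported by exotic matter for
selected parameter values. The present solutions need no exotic
matter, and their existence is proved for a whole class of theories.
Unlike the scalar-Gauss-Bonnet WHs of \cite{kkk,ant}, they need no
shell. The Einstein tensor still violates the null condition at the
throat, as flaring out requires, but this violation comes entirely
from the $f(\G)$ terms.

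The result has three limitations. The matter is an anisotropic fluid
without a prescribed equation of state. The bound $r_{*}$ depends on
$f$ and $M$ and is not estimated, so traversability here means the
absence of horizons and singularities, with no bound on tidal forces.
Finally, we make no claim about stability, which needs a separate
study in view of the instabilities known in $f(\G)$ cosmology
\cite{dmt}.\\\\
\textbf{Data Availability Statement:} This work is analytical and uses
no data or numerical computation.

\end{document}
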